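\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Lap}{\mathrm{L}}
\newcommand{\Av}{\mathrm{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Var}{Var}

\title{The exact noise rate in hypercontractivity for global functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keevash, Lifshitz, Long and Minzer showed that a function on the $p$-biased cube with $\beta$-small generalised influences satisfies $\|\T_{1/5}f\|_4\le\beta^{1/4}\|f\|_2$, however small $p$ is. For general $q$-norms, Keller, Lifshitz and Marcus later found the correct order of dependence of the noise rate on $q$.

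Here we determine the optimal rate exactly. The constant $1/5$ can be replaced by $(1+6\cos\frac{\pi}{9}+12\cos^2\frac{\pi}{9})^{-1/4}=0.49079\ldots$, and at any larger rate the ratio of the two norms is unbounded, even for $\beta=1$. More generally, we find the optimal rate for every real $q>2$ and every exponential bound on the generalised influences, and we prove that it is valid on all finite product spaces. For $q\ge3$ we also find the optimal rate for each fixed bias $p$.
\end{abstract}

\maketitle

\section{Introduction}

On the discrete cube with its uniform measure, the theorem of Bonami \cite{Bonami}, Gross \cite{Gross} and Beckner \cite{Beckner} says precisely how much noise is needed to pass from $L^2$ to $L^q$: the inequality $\|\T_\rho f\|_q\le\|f\|_2$ holds for all $f$ if and only if $\rho\le1/\sqrt{q-1}$. The corresponding rate for the $p$-biased measure, found by Lata{\l}a and Oleszkiewicz (see \cite{Ole}), tends to zero with $p$, because of functions such as dictators that are governed by a few coordinates.

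Keevash, Lifshitz, Long and Minzer \cite{KLLM} discovered that a rate independent of $p$ suffices once attention is restricted to \emph{global} functions, and used this to sharpen Bourgain's theorem on thresholds. Their rate is $1/5$ for the $4$-norm (the proof gives $1/\sqrt{24}$) and $(2q)^{-3/2}$ for the $q$-norm. A related inequality is due to O'Donnell and Zhao (see \cite{Zhao}). Keller, Lifshitz and Marcus \cite{KLM} then showed that the correct order is $(\log q)/q$, an improvement on which many later applications depend. These results determine the rate only up to a constant factor, even when $q=4$.

\subsection*{Main result}
We prove the global hypercontractive inequality with its exact rate.
\begin{itemize}
\item We find the best constant in the main theorem of \cite{KLLM}.
\item We do the same for every real $q>2$ and every value of the globalness parameter, over arbitrary finite product spaces.
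\item For $q\ge3$ we find the best constant on the $p$-biased cube for each individual $p$.
\end{itemize}

\subsection{The optimal rate on the cube}

Let $p\in(0,\frac12]$ and give $\{0,1\}^n$ the $p$-biased measure $\mu_p$. The value $\T_\rho f(x)$ is the mean of $f$ after each coordinate of $x$ has been independently resampled with probability $1-\rho$. We write $f_{S\to x}$ for the restriction of $f$ in which the coordinates of $S$ are fixed to $x$.

\begin{defn}[\cite{KLLM}]
The \emph{generalised influences} of $f\colon\{0,1\}^n\to\R$ are
\[
\I_S(f)=\Big\|\sum_{x\in\{0,1\}^S}(-1)^{|S|-|x|}f_{S\to x}\Big\|_2^2,\qquad S\sub[n].
\]
They are \emph{$\beta$-small} if $\I_S(f)\le\beta\|f\|_2^2$ for every $S$.
\end{defn}

Since $\I_\emptyset(f)=\|f\|_2^2$, the strongest case of this hypothesis is $\beta=1$. The following is the optimal form of \cite[Theorem 1.3]{KLLM}.

\begin{thm}\label{thm:four}
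Let
\[
\rho_*=\Big(1+6\cos\frac{\pi}{9}+12\cos^2\frac{\pi}{9}\Big)^{-1/4}=0.49079\ldots.
\]
If $p\in(0,\frac12]$ and $f\in L^2(\{0,1\}^n,\mu_p)$ has $\beta$-small generalised influences, then
\[
\|\T_{\rho_*}f\|_4\le\beta^{1/4}\|f\|_2 .
\]
If $\rho>\rho_*$, then for every sufficiently small $p$ the ratio $\|\T_\rho f\|_4/\|f\|_2$ is unbounded over all $n$ and all $f$ with $1$-small generalised influences.
\end{thm}

Thus $\rho_*$ remains the answer if $\beta^{1/4}$ is replaced by any larger function of $\beta$ and $p$.

\subsection{General norms and product spaces}

Let $(\Omega,\mu)=\prod_{i=1}^n(\Omega_i,\mu_i)$ be a product of finite probability spaces in which every point has positive measure. Let $\Av_i$ be the operator that averages over coordinate $i$, and put $\Av_S=\prod_{i\in S}\Av_i$, $\Lap_S=\prod_{i\in S}(\mathrm{Id}-\Av_i)$ and $\Omega_S=\prod_{i\in S}\Omega_i$. We use the derivative-based notion of globalness from \cite{KLM}.

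\begin{defn}
For $S\sub[n]$ and $x\in\Omega_S$ let $\I_{S,x}(f)=\|(\Lap_Sf)_{S\to x}\|_2^2$. We call $f$ \emph{$(r,\gamma)$-global} if $\I_{S,x}(f)\le r^{2|S|}\gamma^2$ for all $S$ and $x$.
\end{defn}

On the biased cube we have $\I_{S,x}(f)=\I_S(f)\prod_{i\in S}(x_i-p)^2\le\I_S(f)$. In particular, a function with $\beta$-small generalised influences is $(1,\beta^{1/2}\|f\|_2)$-global.

Given $q>2$ and $r>0$, let $a$ be the unique positive solution of
\begin{equation}\label{eq:a}
(1+a)^{q-1}-1-(q-1)a=\frac{q-2}{2}\,r^2,
\end{equation}
whose left side increases from $0$ to $\infty$ with $a$. Define
\begin{equation}\label{eq:rho}
\rho_q(r)=\left(r^{q-2}\,\frac{(1+a)^{q-1}-1}{a^{q-1}}\right)^{-1/q}.
\end{equation}
Our main theorem is that this is the optimal rate.

\begin{thm}\label{thm:main}
Let $q>2$ and $r>0$.
\begin{enumerate}
\item If $0\le\rho\le\rho_q(r)$, then every $(r,\gamma)$-global function $f$ on a finite product space satisfies
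\begin{equation}\label{eq:main}
\|\T_\rho f\|_q^q\le\gamma^{q-2}\|f\|_2^2.
\end{equation}
\item If $\rho>\rho_q(r)$, then for every sufficiently small $p$ the ratio $\|\T_\rho f\|_q/\|f\|_2$ is unbounded over all $n$ and all $f\in L^2(\{0,1\}^n,\mu_p)$ such that
\begin{equation}\label{eq:strict}
\I_S(f)\le r^{2|S|}\|f\|_2^2\quad\text{for every }S\sub[n].
\end{equation}
\end{enumerate}
\end{thm}

Theorem \ref{thm:four} is the case $q=4$, $r=1$. There \eqref{eq:a} reads $a^3+3a^2=1$, so $t=1/a$ is the positive root $2\cos\frac\pi9$ of $t^3=3t+1$, and $\rho_4(1)^{-4}=1+3t+3t^2$. Another explicit case is $\rho_3(r)=(2\sqrt2+r)^{-1/3}$. The formula also gives
\[
\lim_{r\to0}\rho_q(r)=\frac1{\sqrt{q-1}},\qquad
\rho_q(r)\sim r^{-1+2/q}\ \ (r\to\infty),\qquad
\rho_q(r)\sim\frac{\log q}{rq}\ \ (q\to\infty).
\]

\subsection{Restrictions}

The main theorem of \cite{KLM} is phrased in terms of restrictions: if $r\ge1$ and $\|f_{S\to x}\|_2\le r^{|S|}\|f\|_2$ for all $S$ and $x$, then $\|\T_\rho f\|_q\le\|f\|_2$ for $\rho\le\frac{\log q}{32rq}$. We improve this rate for all $q$ and $r$, to one that is optimal within a factor $1+O(1/r)$ as $r\to\infty$, uniformly in $q$.

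\begin{cor}\label{cor:res}
Let $q>2$ and $r\ge1$. If $\|f_{S\to x}\|_2\le r^{|S|}\gamma$ for all $S$ and $x$, then \eqref{eq:main} holds for $0\le\rho\le\rho_q(r+1)$, and $\rho_q(r+1)\ge\frac{\log q}{2(r+1)q}$.

For $r>1$ the implication fails at every $\rho>\rho_q(r-1)$, even with $\gamma=\|f\|_2$, and
\[
\frac{\rho_q(r-1)}{\rho_q(r+1)}\le\Big(\frac{r+1}{r-1}\Big)^{1-2/q}.
\]
\end{cor}

\subsection{A fixed bias}

The examples in Theorem \ref{thm:main} need $p\to0$, so one may ask for the best rate at a given $p$. Let $\sigma=\sqrt{p(1-p)}$, let $\chi=(x-p)/\sigma$ for a $p$-biased bit $x$, and define $\rho_{q,p}(r)$ by
\begin{equation}\label{eq:rhop}
\rho_{q,p}(r)^{-q}=\sup_{y,\theta}\ \theta^{q/2-1}\Big(\E|y+\chi|^q-(1-\theta)^{1-q/2}|y|^q\Big),
\end{equation}
where $y\in\R$, $0<\theta<1$ and $\theta\le r^2\sigma^2$.

\begin{thm}\label{thm:fixed}
Let $q\ge3$, $r>0$ and $p\in(0,\frac12]$. If $0\le\rho\le\rho_{q,p}(r)$, then \eqref{eq:main} holds for every $f\in L^2(\{0,1\}^n,\mu_p)$ with $\I_S(f)\le r^{2|S|}\gamma^2$ for all $S$. If $\rho>\rho_{q,p}(r)$, then $\|\T_\rho f\|_q/\|f\|_2$ is unbounded over all $n$ and all $f$ satisfying \eqref{eq:strict}.
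\end{thm}

For $p=\frac12$ this rate is $1/\sqrt{q-1}$. For $r\ge1/\sigma$ every function satisfies \eqref{eq:strict}, and it is the rate of Lata{\l}a and Oleszkiewicz. These two known cases are used in the proof of Theorem \ref{thm:fixed}, whereas the proof of Theorem \ref{thm:main} uses no earlier hypercontractive inequality.

\subsection{Relation to earlier methods}

The proofs in \cite{KLLM,KLM} iterate a one-coordinate inequality to bound $\|\T_\rho f\|_q^q$ by a sum of $q$th powers of $2$-norms of derivatives. We follow that scheme for Theorem \ref{thm:fixed}. For Theorem \ref{thm:main} we instead iterate a weighted $L^2$ inequality, which allows us to treat $2<q<3$ as well. In both cases we work with homogeneous functions first, and then remove this assumption by the standard tensor power trick.

Our sharpness examples are built from biased Krawtchouk polynomials in the Poisson limit $p\to0$. Kirshner and Samorodnitsky \cite{KS}, who also use tensor powers, showed that Krawtchouk polynomials are nearly extremal for moment ratios on the uniform cube. The relevance of Poisson behaviour to global hypercontractivity was pointed out in \cite{KLM}, and it is familiar from exact Rosenthal inequalities (see \cite{Pinelis}).

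Section \ref{sec:not} fixes notation. We prove the first part of Theorem \ref{thm:main} in Section \ref{sec:hyp}, and the sharpness statements of Theorems \ref{thm:main} and \ref{thm:fixed} in Section \ref{sec:sharp}. Section \ref{sec:res} deduces Corollary \ref{cor:res}, and Section \ref{sec:fixed} completes the proof of Theorem \ref{thm:fixed}. The last section records two remaining questions.

\section{Notations}\label{sec:not}

All functions are real-valued. We fix $q>2$ and $r>0$, take $a$ from \eqref{eq:a}, and write
\[
z=q-2.
\]
We use the Efron--Stein decomposition $f=\sum_{T\sub[n]}f^{=T}$ (see \cite[Section 8.3]{OD}). The component $f^{=T}$ depends only on the coordinates in $T$ and has mean zero in each of them. Distinct components are orthogonal, $\Lap_Sf=\sum_{T\supseteq S}f^{=T}$, and $\T_\rho f=\sum_T\rho^{|T|}f^{=T}$; the last formula defines $\T_\rho$ for every $\rho\ge0$. We put $f^{=d}=\sum_{|T|=d}f^{=T}$, and call $f$ \emph{homogeneous of degree $d$} if $f=f^{=d}$.

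The functions $(f^{=T})_{S\to x}$ with $T\supseteq S$ are still orthogonal, so
\begin{equation}\label{eq:inf}
\I_{S,x}(f)=\sum_{T\supseteq S}\|(f^{=T})_{S\to x}\|_2^2
\qquad\text{and}\qquad
\E_x\I_{S,x}(f)=\sum_{T\supseteq S}\|f^{=T}\|_2^2 .
\end{equation}
On the biased cube, $f^{=T}=\hat f(T)\chi_T$, where $\chi_T=\prod_{i\in T}\chi_i$ and $\chi_i=(x_i-p)/\sigma$, and
\begin{equation}\label{eq:infcube}
\I_S(f)=\sigma^{-2|S|}\sum_{T\supseteq S}\hat f(T)^2 .
\end{equation}

\section{Hypercontractivity at the optimal rate}\label{sec:hyp}

This section proves Theorem \ref{thm:main}(1). The plan is to regard $\E|f|^q$ as the integral of $f^2$ against the weight $|f|^z$. We split this weight, one coordinate at a time, into pieces indexed by the sets $S\sub[n]$, and pair each piece with the influences $\I_{S,x}(f)$. The exponents that we use are
\[
\alpha=\min\{1,z\},\qquad s=\frac{q\alpha}{z},\qquad s'=\frac{s}{s-1}.
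\]
Thus $(\alpha,s)=(z,q)$ for $q\le3$, and $(\alpha,s)=(1,q/z)$ for $q\ge3$.

\subsection{Inequalities in one real variable}

For $w>1$ let
\[
k(w)=w^q-1-\frac qz\big(w^{q-1}-w\big)
\qquad\text{and}\qquad
M(w)=\frac{w^{q-1}-1}{w-1}.
\]
Extend these continuously by $k(w)=0$ and $M(w)=q-1$ for $0\le w\le1$, and set $h(w)=w^q-k(w)$. We have $k(1)=k'(1)=0$, and for $w>1$ differentiation gives
\begin{equation}\label{eq:der}
k''(w)=q(q-1)w^{z-1}(w-1),\qquad M'(w)=\frac{z\,k'(w)}{q(w-1)^2}.
\end{equation}
So $k$ and $M$ are strictly increasing on $[1,\infty)$. The derivative of $h$ is $qw^{q-1}$ on $[0,1]$ and $\frac qz((q-1)w^z-1)$ on $[1,\infty)$. It is continuous and increasing, so $h$ is convex and increases from $h(0)=0$ to $\infty$.

The role of these functions comes from the following inequality.

\begin{lem}\label{lem:point}
For all $w\ge0$ and $m,g\in\R$,
\[
w^z(m+g)^2\le m^2+2mg+\frac zq\big(h(w)-1\big)m^2+M(w)g^2 .
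\]
\end{lem}

\begin{proof}
After subtracting $(m+g)^2$, the claim becomes
\begin{equation}\label{eq:point}
(w^z-1)(m+g)^2\le\frac zq\big(h(w)-1\big)m^2+\big(M(w)-1\big)g^2 .
\end{equation}
This is clear for $w=1$. For $w>1$ the right side equals $(w^z-1)\big(wm^2+\frac{w}{w-1}g^2\big)$, and \eqref{eq:point} follows from Cauchy--Schwarz.

For $w<1$, \eqref{eq:point} says that $\frac zq(1-w^q)m^2\le Q$, where $Q=(1-w^z)(m+g)^2+zg^2$. By Cauchy--Schwarz, $m^2\le\big(\frac1{1-w^z}+\frac1z\big)Q$, so it suffices to have
\[
\frac{z}{1-w^z}+1\le\frac{q}{1-w^q}.
\]
This is clear for $w=0$. For $0<w<1$ it holds because $q-z=2$ and $\frac{t}{1-w^t}-\frac t2=\frac t2\coth\big(\frac t2\log\frac1w\big)$ is increasing in $t>0$.
\end{proof}

\begin{lem}\label{lem:convex}
\
\begin{enumerate}
\item If $q\le3$ then $k^{1/q}$ is convex on $[0,\infty)$.
\item For every $q>2$, as $w$ ranges over $[1,\infty)$, the quantity $M(w)^{1/\alpha}$ is a concave function of $k(w)^{1/s}$.
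\end{enumerate}
\end{lem}

\begin{proof}
For (1) we have $0<z\le1$. On $[1,\infty)$ put $\xi=w^{z-1}(w-1)$ and $\ell=k'/q$, so that $\ell'=(z+1)\xi$. Then
\[
\xi'=w^{z-2}\big(1+z(w-1)\big)>0,\qquad \xi''=-(1-z)w^{z-3}\big(2+z(w-1)\big),
\]
which gives $(1-z)(\xi')^2+z\xi\xi''=(1-z)w^{2z-4}\ge0$. Hence
\[
\Big(\ell-\frac{z\xi^2}{\xi'}\Big)'=\frac{\xi}{(\xi')^2}\Big((1-z)(\xi')^2+z\xi\xi''\Big)\ge0 .
\]
As $\ell(1)=\xi(1)=0$, we get $\ell\ge z\xi^2/\xi'$. Therefore, for $w>1$,
\[
\Big(k-\frac{\ell^2}{\xi}\Big)'=\ell\Big(\frac{\ell\xi'}{\xi^2}-z\Big)\ge0 .
\]
Both $k$ and $\ell^2/\xi$ tend to $0$ as $w\downarrow1$, so $k\xi\ge\ell^2$. This is the inequality $kk''\ge(1-\frac1q)(k')^2$, which says that $k^{1/q}$ is convex on $[1,\infty)$. It is increasing there and vanishes on $[0,1]$, so (1) follows.

For (2), suppose first that $q\le3$. The function
\[
M(w)^{1/z}=\Big((q-1)\int_0^1\big(1+t(w-1)\big)^z\,dt\Big)^{1/z}
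\]
is increasing in $w$, and is concave by the reverse Minkowski inequality for the exponent $z\le1$. By (1), $w$ is a concave function of $k^{1/q}$. The composition is therefore concave.

Now suppose that $q\ge3$. By \eqref{eq:der} and Taylor's formula,
\[
\frac{dM}{d(k^{z/q})}=\Big(\frac{k(w)}{(w-1)^q}\Big)^{2/q},
\qquad
\frac{k(w)}{(w-1)^q}=q(q-1)\int_0^1t(1-t)\Big(t+\frac1{w-1}\Big)^{z-1}dt .
\]
Since $z\ge1$, this derivative is nonincreasing in $w$.
\end{proof}

The constant $\rho_q(r)$ arises from a tangent to this concave function.

\begin{lem}\label{lem:tangent}
There are $b,c>0$ such that $M(w)^{1/\alpha}\le b+c\,k(w)^{1/s}$ for all $w\ge0$, and
\begin{equation}\label{eq:bc}
\big(b^{s'}+c^{s'}r^{2(s'-1)}\big)^{\alpha/s'}=\rho_q(r)^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $M_*=M(1+a)$ and $k_*=k(1+a)$. For $w>1$ we have the identity
\[
(w-1)^2M(w)-k(w)=\frac2z\big(w^{q-1}-1-(q-1)(w-1)\big),
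\]
so \eqref{eq:a} gives $a^2M_*=k_*+r^2$. By \eqref{eq:der}, at $w=1+a$ we have
\[
\eta:=\frac{d\log M^{1/\alpha}}{d\log k^{1/s}}=\frac qz\cdot\frac{M'k}{Mk'}=\frac{k_*}{a^2M_*}=\frac{k_*}{k_*+r^2}.
\]
The tangent at this point thus has intercept $b=(1-\eta)M_*^{1/\alpha}$ and slope $c=\eta M_*^{1/\alpha}k_*^{-1/s}$. The required inequality follows from Lemma \ref{lem:convex}(2) for $w\ge1$, and both of its sides are constant on $[0,1]$.

Using $r^2/k_*=(1-\eta)/\eta$ and $s'/s=s'-1$, we find
\[
b^{s'}+c^{s'}r^{2(s'-1)}=M_*^{s'/\alpha}\big((1-\eta)^{s'}+\eta(1-\eta)^{s'-1}\big)=M_*^{s'/\alpha}(1-\eta)^{s'/s}.
\]
As $\alpha/s=z/q$ and $1-\eta=r^2/(a^2M_*)$, the left side of \eqref{eq:bc} is
\[
M_*\Big(\frac{r^2}{a^2M_*}\Big)^{z/q}=\big(M_*(r/a)^z\big)^{2/q}=\rho_q(r)^{-2}.\qedhere
\]
\end{proof}

We keep these values of $b$ and $c$ for the rest of the section.

\subsection{A weighted inequality}

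Consider first a single finite probability space, and triples $(V,\tau,A)$ in which $V$ and $A$ are nonnegative functions on it and $\tau\ge0$ is a number. Let $\K$ consist of $(0,0,0)$ and all triples with $\tau>0$ for which the function $w=(V/\tau)^{s/q}$ satisfies
\[
\E\,h(w)\le1\qquad\text{and}\qquad A\ge\tau\,k(w)^{1/s}\ \text{ pointwise}.
\]

\begin{lem}\label{lem:cone}
\
\begin{enumerate}
\item For each $V\ge0$ there is a triple $(V,\tau,A)\in\K$ with $\tau^s+\E A^s=\E V^s$.
\item If $(V,\tau,A)$ is a nonnegative linear combination of members of $\K$, then for every $m\in\R$ and every function $g$ with $\E g=0$,
\begin{equation}\label{eq:one}
\E\big[V^\alpha(m+g)^2\big]\le\tau^\alpha m^2+\E\big[(b\tau+cA)^\alpha g^2\big].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we may assume that $V$ is not identically zero. By continuity there is $\tau>0$ with $\E h(w)=1$. Taking $A=\tau k(w)^{1/s}$ gives $\tau^s+\E A^s=\tau^s\,\E[h(w)+k(w)]=\tau^s\,\E w^q=\E V^s$.

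For (2), first let $(V,\tau,A)\in\K$ with $\tau>0$. Then $V^\alpha=\tau^\alpha w^z$, and Lemma \ref{lem:tangent} gives $\tau^\alpha M(w)\le(b\tau+cA)^\alpha$. Multiplying the inequality of Lemma \ref{lem:point} by $\tau^\alpha$ and taking expectations yields \eqref{eq:one}, because $\E g=0$ and $\E h(w)\le1$.

It remains to pass to linear combinations. If $q\ge3$ then $\alpha=1$, so \eqref{eq:one} is linear in the triple. If $q<3$, we claim that $\K$ is already a convex cone. It is clearly closed under scaling. In this case $s=q$ and $w=V/\tau$, so the function $w$ of a sum of two nonzero triples is the average of their functions $w_1,w_2$ with weights proportional to $\tau_1,\tau_2$. Both conditions defining $\K$ therefore pass to the sum, by the convexity of $h$ and of $k^{1/q}$.
\end{proof}

Having \eqref{eq:one} for linear combinations is what allows us to iterate it over a product space.

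\begin{prop}\label{prop:weight}
For each $V\colon\Omega\to[0,\infty)$ there are functions $\varphi_S\colon\Omega_S\to[0,\infty)$, $S\sub[n]$, such that $\sum_S\E\varphi_S^s=\E V^s$ and every $f\colon\Omega\to\R$ satisfies
\[
\E\big[V^\alpha f^2\big]\le\sum_{T\sub[n]}\E\big[\Phi_T^\alpha\,(f^{=T})^2\big],
\qquad\text{where}\quad
\Phi_T=\sum_{S\sub T}b^{|T\sm S|}c^{|S|}\varphi_S .
\]
\end{prop}

\begin{proof}
We use induction on $n$, taking $\varphi_\emptyset=V$ when $n=0$. For $n\ge1$, write points as $(x,y)$ with $x\in\Omega_{[n-1]}$ and $y\in\Omega_n$. For each $y$, the induction hypothesis applied to $V(\cdot,y)$ gives functions $\psi_S(\cdot,y)$, $S\sub[n-1]$, with associated sums $\Psi_T(\cdot,y)$. The component of $f(\cdot,y)$ indexed by $T\sub[n-1]$ is $f^{=T}+f^{=T\cup\{n\}}(\cdot,y)$. Averaging over $y$, we obtain $\sum_S\E\psi_S^s=\E V^s$ and
\begin{equation}\label{eq:ind}
\E\big[V^\alpha f^2\big]\le\sum_{T\sub[n-1]}\E_x\E_y\Big[\Psi_T(x,y)^\alpha\big(f^{=T}(x)+f^{=T\cup\{n\}}(x,y)\big)^2\Big].
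\end{equation}

For each $S\sub[n-1]$ and $x_S\in\Omega_S$, apply Lemma \ref{lem:cone}(1) on $\Omega_n$ to the function $\psi_S(x_S,\cdot)$. Define $\varphi_S$ and $\varphi_{S\cup\{n\}}$ by writing the resulting triple as
\[
\big(\psi_S(x_S,\cdot),\ \varphi_S(x_S),\ \varphi_{S\cup\{n\}}(x_S,\cdot)\big)\in\K .
\]
Then $\E\varphi_S^s+\E\varphi_{S\cup\{n\}}^s=\E\psi_S^s$, which gives the first assertion.

Now fix $T\sub[n-1]$ and $x$, and add these triples over $S\sub T$ with coefficients $b^{|T\sm S|}c^{|S|}$. The result is a triple $(\Psi_T(x,\cdot),\Phi_T(x),A)$ in which
\[
b\,\Phi_T(x)+cA=\Phi_{T\cup\{n\}}(x,\cdot).
\]
By Lemma \ref{lem:cone}(2) with $m=f^{=T}(x)$ and $g=f^{=T\cup\{n\}}(x,\cdot)$, the inner expectation in \eqref{eq:ind} is at most
\[
\Phi_T(x)^\alpha f^{=T}(x)^2+\E_y\big[\Phi_{T\cup\{n\}}(x,y)^\alpha f^{=T\cup\{n\}}(x,y)^2\big].
\]
Averaging over $x$ and summing over $T$ completes the induction.
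\end{proof}

\subsection{Using globalness}

\begin{lem}\label{lem:hom}
If $f$ is $(r,\gamma)$-global and homogeneous of degree $d$, then
\[
\|f\|_q\le\rho_q(r)^{-d}\,\gamma^{z/q}\|f\|_2^{2/q}.
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:weight} with $V=|f|^{q/s}$, so that $V^\alpha=|f|^z$ and $\sum_S\E\varphi_S^s=\|f\|_q^q$. As $\alpha\le1$ and $\sum_T\E[(f^{=T})^2]=\|f\|_2^2$, H\"older's inequality gives
\begin{equation}\label{eq:X}
\|f\|_q^q\le\|f\|_2^{2(1-\alpha)}X^\alpha,\qquad\text{where}\quad X=\sum_{|T|=d}\E\big[\Phi_T\,(f^{=T})^2\big].
\end{equation}
By \eqref{eq:inf} and a second application of H\"older's inequality,
\[
X=\sum_{|S|\le d}b^{d-|S|}c^{|S|}\,\E_x\big[\varphi_S(x)\I_{S,x}(f)\big]\le\|f\|_q^{q/s}\,Y^{1/s'},
\]
where $Y=\sum_{|S|\le d}(b^{d-|S|}c^{|S|})^{s'}\,\E_x[\I_{S,x}(f)^{s'}]$. Globalness and \eqref{eq:inf} give
\begin{align*}
Y&\le\sum_{|S|\le d}\big(b^{d-|S|}c^{|S|}\big)^{s'}\big(r^{2|S|}\gamma^2\big)^{s'-1}\sum_{T\supseteq S,\ |T|=d}\|f^{=T}\|_2^2\\
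&=\gamma^{2(s'-1)}\big(b^{s'}+c^{s'}r^{2(s'-1)}\big)^d\,\|f\|_2^2 .
\end{align*}
Substituting in \eqref{eq:X}, and using \eqref{eq:bc} and $\alpha/s=z/q$, we get
\[
\|f\|_q^q\le\|f\|_q^{z}\cdot\rho_q(r)^{-2d}\,\gamma^{2z/q}\|f\|_2^{4/q}.
\]
The lemma follows since $q-z=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $F=f^{\otimes N}$ on $\Omega^N$, a product space with $nN$ coordinates. Each $\I_{S,x}(F)$ is a product of $N$ such quantities for $f$, one for each block of coordinates, so $F$ is $(r,\gamma^N)$-global. By \eqref{eq:inf}, so is each $F^{=d}$. For $0\le\rho\le\rho_q(r)$, Lemma \ref{lem:hom} now gives
\[
\|\T_\rho f\|_q^N=\|\T_\rho F\|_q\le\sum_{d=0}^{nN}\rho^d\|F^{=d}\|_q\le(nN+1)\big(\gamma^{z/q}\|f\|_2^{2/q}\big)^N .
\]
Take $N$th roots and let $N\to\infty$.
\end{proof}

\section{Sharpness of the rate}\label{sec:sharp}

Our examples are sums of independent copies of a Krawtchouk polynomial. We do not need to estimate their moments individually, as the generating function reduces the matter to a single bit.

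\begin{prop}\label{prop:sharp}
Fix $q>2$, $p\in(0,\frac12]$ and $\rho>0$. Suppose that there is $C\ge1$ such that $\|\T_\rho f\|_q\le C\|f\|_2$ for all $n$ and all $f\in L^2(\{0,1\}^n,\mu_p)$ satisfying \eqref{eq:strict}. Then for all $y\in\R$ and all $\theta\in(0,1)$ with $\theta\le r^2\sigma^2$,
\begin{equation}\label{eq:nec}
\E|y+\rho\chi|^q\le(1-\theta)^{-z/2}|y|^q+\theta^{-z/2}.
\end{equation}
Equivalently, $\rho\le\rho_{q,p}(r)$.
\end{prop}

\begin{proof}
We first show that if $f\ne0$ has mean zero and $\I_S(f)\le r^{2|S|}\gamma^2$ for all $S$, then
\begin{equation}\label{eq:weak}
\|\T_\rho f\|_q^q\le C'\gamma^z\|f\|_2^2,\qquad\text{where } C'=2^{z/2}(2C)^q .
\end{equation}
Let $N=\lceil\gamma^2/\|f\|_2^2\rceil$. Since $\gamma\ge\|f\|_2$, we have $N\le2\gamma^2/\|f\|_2^2$. Let $F$ be the sum of $N$ copies of $f$ on disjoint blocks of coordinates, so that $\|F\|_2^2=N\|f\|_2^2\ge\gamma^2$. If $S$ meets two blocks then $\I_S(F)=0$, and if $S$ is a nonempty subset of one block then $\I_S(F)=\I_S(f)$. Thus $F$ satisfies \eqref{eq:strict}.

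For independent mean zero variables $X_j$ and independent uniform signs $\varepsilon_j$, Jensen's inequality and the usual symmetrisation inequality give
\[
\sum_j\E|X_j|^q\le\E\Big(\sum_jX_j^2\Big)^{q/2}\le\E\Big|\sum_j\varepsilon_jX_j\Big|^q\le2^q\,\E\Big|\sum_jX_j\Big|^q .
\]
Hence $N\|\T_\rho f\|_q^q\le2^q\|\T_\rho F\|_q^q\le(2C)^qN^{q/2}\|f\|_2^q$, which implies \eqref{eq:weak}. Note that \eqref{eq:weak} also holds for constant $f$.

Now let $K_d=\sum_{|T|=d}\chi_T$ on $\{0,1\}^n$. Then $\|K_d\|_2^2=\binom nd$, and $\I_S(K_d)=0$ for $|S|>d$. For $|S|=j\le d$, the bound $\binom{n-j}{d-j}\theta^{d-j}(1-\theta)^{n-d}\le1$ gives
\[
\I_S(K_d)=\sigma^{-2j}\binom{n-j}{d-j}\le r^{2j}\,\theta^{-d}(1-\theta)^{d-n}.
\]
So \eqref{eq:weak} applies to $K_d$ with $\gamma^2=\theta^{-d}(1-\theta)^{d-n}$. Since $\prod_{i=1}^n(y+\rho\chi_i)=\sum_dy^{n-d}\,\T_\rho K_d$, we deduce that
\begin{align*}
\big(\E|y+\rho\chi|^q\big)^n&\le(n+1)^{q-1}\sum_{d=0}^n|y|^{q(n-d)}\|\T_\rho K_d\|_q^q\\
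&\le C'(n+1)^{q-1}\big((1-\theta)^{-z/2}|y|^q+\theta^{-z/2}\big)^n .
\end{align*}
Taking $n$th roots and letting $n\to\infty$ proves \eqref{eq:nec}. Replacing $y$ by $\rho y$ turns it into $\rho\le\rho_{q,p}(r)$.
\end{proof}

This proves the second assertion of Theorem \ref{thm:fixed}, in fact for all $q>2$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For small $p$, take $\theta=r^2\sigma^2$ and $y=\rho/(a\sigma)$ in \eqref{eq:nec}. After division by $y^q$ it reads
\[
\E\big|1+a(x-p)\big|^q\le(1-r^2\sigma^2)^{-z/2}+\sigma^2r^{-z}(a/\rho)^q,
\]
where $x$ is a $p$-biased bit. As $p\to0$, the left side minus the right side is
\[
p\Big((1+a)^q-1-qa-\frac z2r^2-r^{-z}(a/\rho)^q\Big)+O(p^2).
\]
By \eqref{eq:a} and \eqref{eq:rho},
\[
(1+a)^q-1-qa-\frac z2r^2=a\big((1+a)^{q-1}-1\big)=r^{-z}\big(a/\rho_q(r)\big)^q .
\]
So if $\rho>\rho_q(r)$ then \eqref{eq:nec} fails for all sufficiently small $p$, and by Proposition \ref{prop:sharp} the ratio $\|\T_\rho f\|_q/\|f\|_2$ is unbounded.
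\end{proof}

\section{Globalness with respect to restrictions}\label{sec:res}

We pass between restrictions and derivatives by the triangle inequality, as in \cite{KLLM,KLM}.

\begin{proof}[Proof of Corollary \ref{cor:res}]
For $x\in\Omega_S$ we have
\[
(\Lap_Sf)_{S\to x}=\sum_{J\sub S}(-1)^{|S\sm J|}\Av_{S\sm J}\big(f_{J\to x_J}\big),
\qquad
f_{S\to x}=\sum_{J\sub S}\Av_{S\sm J}\big((\Lap_Jf)_{J\to x_J}\big).
\]
Averaging does not increase the $2$-norm. So by the first identity the hypothesis on restrictions implies that $f$ is $(r+1,\gamma)$-global, and by the second it holds whenever $f$ is $(r-1,\gamma)$-global. Theorem \ref{thm:main} now gives both statements about \eqref{eq:main}.

It remains to estimate $\rho_q$. Let $R>0$, and for the rest of this proof let $a$ solve \eqref{eq:a} with $R$ in place of $r$. Then $a$ increases with $R$, and
\[
R^{-z}\rho_q(R)^{-q}=(q-1)\int_0^1\Big(t+\frac1a\Big)^zdt .
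\]
Hence $R^{z/q}\rho_q(R)$ is increasing, which gives the bound on $\rho_q(r-1)/\rho_q(r+1)$.

Finally, let $R=r+1\ge2$ and $a_0=(\log q)/q<1$. The left side of \eqref{eq:a} at $a_0$ is at most $q-1\le2z$ if $q\ge3$, and at most $\frac12(q-1)za_0^2\le2z$ if $q\le3$. As $2z\le\frac z2R^2$, we have $a\ge a_0$. By \eqref{eq:a} and \eqref{eq:rho},
\[
\big(R\rho_q(R)\big)^{-q}=\frac{q-1}{R^2}\,a^{2-q}+\frac z2\,a^{1-q}\le q\,a_0^{-q}\le(2/a_0)^q ,
\]
so $\rho_q(R)\ge a_0/(2R)$.
\end{proof}

\section{Hypercontractivity for a fixed bias}\label{sec:fixed}

Here we prove the first assertion of Theorem \ref{thm:fixed}, so we assume that $q\ge3$, that is, $z\ge1$.

\subsection{Reduction to one bit}

The induction in the next lemma is of the kind used in \cite[Sections 3 and 7]{KLLM}.

\begin{lem}\label{lem:red}
Suppose that $B>0$ and $\kappa\ge0$ satisfy
\begin{equation}\label{eq:two}
\E|y+\chi|^q\le(y^2+B)^{q/2}+\kappa\qquad\text{for all }y\in\R,
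\end{equation}
and that $\rho\ge0$ satisfies $\rho^q\big(B^{q/2}+\kappa(r\sigma)^z\big)\le1$. Then \eqref{eq:main} holds whenever $\I_S(f)\le r^{2|S|}\gamma^2$ for all $S$.
\end{lem}

\begin{proof}
Any vectors $u,v$ in a Euclidean space satisfy
\[
\E|u+\chi v|^q\le\big(|u|^2+B|v|^2\big)^{q/2}+\kappa|v|^q .
\]
Indeed, for given $|u|$ and $|v|$ the left side is a convex function of $\langle u,v\rangle$, so it is largest for collinear vectors, where \eqref{eq:two} applies. Induction on $n$ now gives
\[
\|f\|_q^q\le\sum_{S\sub[n]}\kappa^{|S|}\Big(\sum_{T\supseteq S}B^{|T\sm S|}\hat f(T)^2\Big)^{q/2}.
\]
For the inductive step, apply the hypothesis with $x_n$ fixed. The term indexed by $S\sub[n-1]$ is then $\kappa^{|S|}|u+\chi_nv|^q$, where $u_T=B^{|T\sm S|/2}\hat f(T)$ and $v_T=B^{|T\sm S|/2}\hat f(T\cup\{n\})$ for $S\sub T\sub[n-1]$. The vector inequality bounds its mean over $x_n$ by the terms indexed by $S$ and $S\cup\{n\}$.

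If $f$ is homogeneous of degree $d$, then by \eqref{eq:infcube} we obtain
\[
\|f\|_q^q\le\sum_{|S|\le d}\kappa^{|S|}B^{(d-|S|)q/2}\big((r\sigma)^{|S|}\gamma\big)^z\sum_{T\supseteq S}\hat f(T)^2
=\big(B^{q/2}+\kappa(r\sigma)^z\big)^d\gamma^z\|f\|_2^2 .
\]
The quantities $\I_S$ are multiplicative under tensor products and do not increase on passing to $f^{=d}$. So the general case follows as in the proof of Theorem \ref{thm:main}(1).
\end{proof}

\subsection{A family of two-point inequalities}

Assume for now that $p<\frac12$, and let $u=\log\frac{1-p}{p}$. We use the theorem of Lata{\l}a and Oleszkiewicz (see \cite{Ole} and \cite[Section 10.2]{OD}) in the form
\begin{equation}\label{eq:LO}
\E|y+\chi|^q\le(y^2+B_0)^{q/2}\quad\text{for all }y\in\R,\qquad\text{where } B_0=\frac{\sinh((q-1)u/q)}{\sinh(u/q)} .
\end{equation}
This is \eqref{eq:two} with $\kappa=0$. We will lower $B$ at the cost of raising $\kappa$.

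For $y>p/\sigma$ the variable $y+\chi$ is positive, and the ratio $w(y)$ of its larger value to its smaller value decreases from $\infty$ to $1$. Define $y_0$ by $w(y_0)^{q/2}=(1-p)/p$, and let
\[
B(y)=\Big(\frac{\E(y+\chi)^{z+1}}{y}\Big)^{2/z}-y^2,
\]
which is positive by Jensen's inequality.

\begin{lem}\label{lem:mono}
Equality holds in \eqref{eq:LO} at $y_0$, we have $B(y_0)=B_0$, and $B(y)$ is nonincreasing on $[y_0,\infty)$.
\end{lem}

\begin{proof}
For a positive random variable $W$, write $m_j=\E W^j$ and
\[
H(W)=m_{z+1}+z\,m_1^{2+2/z}m_{z+1}^{1-2/z}-(z+1)m_zm_1 .
\]
This is homogeneous of degree $z+1$ in $W$. Differentiation gives
\[
B'(y)=-\frac{2(y^2+B(y))}{z\,y\,\E(y+\chi)^{z+1}}\,H(y+\chi).
\]

For $v>0$, let $W_v$ take the values $e^{2v}$ and $e^{-2v}$ with probabilities proportional to $e^{-qv}$ and $e^{qv}$ respectively. Its moments are $m_j=\cosh((q-2j)v)/\cosh(qv)$. Hence $m_q=1$, $m_{z+1}=m_1$, $m_z=m_2$, and
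\[
\Var W_v=\frac{\sinh^2(2v)}{\cosh^2(qv)},\qquad 1-m_2=\frac{2\sinh(zv)\sinh(2v)}{\cosh(qv)} .
\]
Since $2\sinh(zv)\cosh(qv)>2z\sinh v\cosh v=z\sinh(2v)$, it follows that
\begin{equation}\label{eq:Wv}
H(W_v)=m_1\big(1-m_2-z\Var W_v\big)>0 .
\end{equation}
For $v=u/(2q)$, the variable $y_0+\chi$ is distributed as $W_v/\sqrt{\Var W_v}$. Therefore
\[
y_0^2+B(y_0)=\frac1{\Var W_v}=\|y_0+\chi\|_q^2,
\qquad
B(y_0)=\frac{1-m_1^2}{\Var W_v}=\frac{\sinh(2(q-1)v)}{\sinh(2v)}=B_0 .
\]
This proves the first two assertions.

For the third we must show that $H(y+\chi)\ge0$ when $y\ge y_0$. If $z=1$ then $H=(m_2-m_1^2)^2/m_2\ge0$, so assume $z>1$. Fix $w=w(y)>1$, and let $H(t)$ denote the value of $H$ at the variable that equals $w$ with probability $t$ and $1$ otherwise. We need $H(p)\ge0$. The condition $y\ge y_0$ means that $p\le t_0:=1/(1+w^{q/2})$, and \eqref{eq:Wv} with $e^{4v}=w$ gives $H(t_0)>0$.

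Here $m_j=1+t(w^j-1)$, and direct calculation gives $H(0)=H(1)=0$ and
\[
H'(0)=H'(1)=J(w):=(z-1)(w^{z+1}-1)-(z+1)(w^z-w).
\]
We have $J(w)>0$, since $J(1)=J'(1)=0$ and $J''(w)=(z+1)z(z-1)w^{z-2}(w-1)$. So $H$ is positive just to the right of $0$ and negative just to the left of $1$. If $H(p)<0$, then $H$ has a zero in each of $(0,p)$, $(p,t_0)$ and $(t_0,1)$, and so at least five zeros in $[0,1]$.

This is impossible for $z=2$, when $H$ is a nonzero polynomial of degree at most three. For $z\ne2$, put $\lambda=2+2/z$. As each $m_j$ is affine in $t$, we have
\[
H^{(4)}(t)=z\,\frac{d^4}{dt^4}\big(m_1^\lambda m_{z+1}^{3-\lambda}\big)
=z\lambda(\lambda-1)(\lambda-2)(\lambda-3)(w^{z+1}-w)^4\,m_1^{\lambda-4}m_{z+1}^{-\lambda-1}.
\]
This never vanishes on $[0,1]$, so five zeros would contradict Rolle's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Proposition \ref{prop:sharp} and Lemma \ref{lem:red}, it suffices to find $B>0$ and $\kappa\ge0$ that satisfy \eqref{eq:two} and
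\begin{equation}\label{eq:goal}
B^{q/2}+\kappa(r\sigma)^z\le\rho_{q,p}(r)^{-q}.
\end{equation}
We will use the following identity: if $y\ne0$, $\E|y+\chi|^q=(y^2+B)^{q/2}+\kappa$ and $\theta=B/(y^2+B)$, then
\begin{equation}\label{eq:id}
\theta^{z/2}\Big(\E|y+\chi|^q-(1-\theta)^{-z/2}|y|^q\Big)=B^{q/2}+\kappa\theta^{z/2}.
\end{equation}

If $p=\frac12$, then \eqref{eq:two} holds with $B=q-1$ and $\kappa=0$ by the classical inequality. Apply \eqref{eq:id} with $\kappa=0$ and with $\|y+\chi\|_q^2-y^2$ in place of $B$. As $y\to\infty$ this quantity tends to $q-1$ and $\theta\to0$, so \eqref{eq:rhop} gives \eqref{eq:goal}.

Now let $p<\frac12$. Take any $y_*\ge y_0$, and put
\[
B_*=B(y_*)\le B_0,\qquad G(y)=\E|y+\chi|^q-(y^2+B_*)^{q/2},\qquad\kappa=G(y_*).
\]
We claim that $y_*$ maximises $G$ on $\R$. For $y\ge y_0$ we have
\[
G'(y)=qy\Big((y^2+B(y))^{z/2}-(y^2+B_*)^{z/2}\Big),
\]
so $G(y)\le G(y_*)$ by Lemma \ref{lem:mono}. For $0\le y\le y_0$, \eqref{eq:LO} gives $G(y)\le(y^2+B_0)^{q/2}-(y^2+B_*)^{q/2}$. This bound is nonnegative, is nondecreasing in $y$, and equals $G(y_0)$ at $y_0$. So $G(y)\le G(y_0)\le\kappa$, and also $\kappa\ge0$.

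To handle negative arguments, fix $y\ge0$. The function $P(t)=|y+t|^q-|y-t|^q$ is odd, and is convex for $t\ge0$, so $P(t)/t$ is nondecreasing for $t>0$. With $t_1=(1-p)/\sigma$ and $t_2=p/\sigma$ we get
\[
G(y)-G(-y)=\E P(\chi)=\sigma\Big(\frac{P(t_1)}{t_1}-\frac{P(t_2)}{t_2}\Big)\ge0 .
\]
This proves the claim. Thus $(B_*,\kappa)$ satisfies \eqref{eq:two}, with equality at $y_*$.

It remains to choose $y_*$. The function $\theta(y)=B(y)/(y^2+B(y))$ is continuous on $[y_0,\infty)$ and tends to $0$. If $\theta(y_0)\le r^2\sigma^2$, take $y_*=y_0$, for which $\kappa=0$. Otherwise take $y_*$ with $\theta(y_*)=r^2\sigma^2$. In either case the pair $(y_*,\theta(y_*))$ is allowed in \eqref{eq:rhop}, and by \eqref{eq:id} it gives the value $B_*^{q/2}+\kappa(r\sigma)^z$. This proves \eqref{eq:goal}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} settles the rate that is uniform in the bias for all $q>2$, but we have proved the fixed-bias refinement only for $q\ge3$. For $2<q<3$, Theorem \ref{thm:main} and Proposition \ref{prop:sharp} place the optimal rate at bias $p$ between $\rho_q(r)$ and $\rho_{q,p}(r)$. We expect the upper value to be correct.

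A second question concerns the hypothesis $\|f_{S\to x}\|_2\le r^{|S|}\gamma$ on restrictions. For $r>1$, Corollary \ref{cor:res} places its optimal rate between $\rho_q(r+1)$ and $\rho_q(r-1)$. This determines the rate asymptotically as $r\to\infty$, but we do not know its exact value.

\end{document}
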